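# A short proof that Gorenstein symmetry fails for noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaul recently constructed a two-sided noetherian ring whose self-injective dimension is 1 on the left and infinite on the right. We give a short, elementary proof of his theorem, using a new example built from the relation $xy+yx=1$. It works over every field, including fields of characteristic 2. We also verify directly that it has all the further properties that Shaul establishes for his example.

## 1. Introduction

Zaks [Z] proved that the left and right self-injective dimensions of a two-sided noetherian ring agree if both are finite. Kirkman, Kuzmanovich and Small [KKS] noted that they knew no example in which only one is finite. Shaul [S] found the first example, over any field of characteristic different from 2. To my knowledge, his is the only previous proof. We prove the following.

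**Theorem 1.** *For every field $k$ there is a left and right noetherian $k$-algebra $A$ with*
$$\operatorname{injdim}({}_AA)=1,\qquad \operatorname{injdim}(A_A)=\infty .$$

As in [S], we take $A=R[\varepsilon;\sigma]/(\varepsilon^2)$, where $R$ is a hereditary noetherian domain and $\sigma$ is a suitable non-surjective endomorphism. The passage from $(R,\sigma)$ to $A$ is Shaul's, and we reprove it in Section 3. The difficulty lies in constructing $(R,\sigma)$.

Shaul first builds a division ring $D$ from quantum tori, adapting a construction of Stafford and Warfield [SW]. His $R$ is an infinite intersection of idealizers in $D[t]$, which he analyses by evaluating noncommutative polynomials. To prove that it is noetherian and hereditary, he computes its central localizations, applies two theorems on idealizers, proves two local-to-global principles, and constructs an anti-automorphism.

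**What is new.** Our $R$ is a single central localization of a tensor product, and none of those steps is needed. The localization is chosen so that every nonzero one-sided ideal contains a product of normal elements whose factor rings are semisimple. One composition series argument then shows that $R$ is noetherian and hereditary on both sides. The condition that Shaul requires of $\sigma$ comes directly from the defining relation $xy+yx=1$. The case of characteristic 2 is also new.

Sections 2 and 3 contain the whole proof of Theorem 1 and use only textbook algebra. Section 4 recovers the other results announced in [S]: a dualizing complex, the Auslander condition, and the failure of injective generation. No result of [S] is used anywhere.

**Other credit.** The idea of shifting a half-infinite family of idealizers is taken from [S]. Localizing an infinite tensor product to obtain a noetherian ring is a device of Nagata [N] and Hochster [H] in commutative algebra. The subring $\Gamma$ below is analogous to the idealizer $k+xA_1$ in the Weyl algebra, studied by Robson [R].

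## 2. The ring $R$

Tensor products in this section are over $k$.

### One factor

Let
$$\Lambda=k\langle x,y\rangle/(xy+yx-1),\qquad z=x^2,\qquad w=y^2 .$$
This is the Ore extension $k[x][y;\alpha,\delta]$ with $\alpha(x)=-x$ and $\delta(x)=1$, so the monomials $x^iy^j$ form a basis. If a $k$-algebra $T$ is a domain, then so is $T\otimes\Lambda=T[x][y;\alpha,\delta]$, by comparing leading terms.

We have $x^2y=x-xyx=yx^2$. So $z$ is central, and by symmetry so is $w$. Thus $\Lambda$ is free over the central polynomial ring $k[z,w]$, with basis $1,x,y,xy$. Define the subalgebra
$$\Gamma=k[w]+x\Lambda .$$

**Lemma 2.** *We have $\Gamma=k[w]+\Lambda x$ and $x\Gamma=\Gamma x$. As $k[w]$-algebras,*
$$\Lambda/z\Lambda\cong M_2(k[w]),\qquad \Gamma/x\Gamma\cong k[w]\times k[w].$$

*Proof.* Over $k[z,w]$, the module $x\Lambda$ is spanned by $x,z,xy,zy$, and $\Lambda x$ is spanned by $x,z,1-xy,x-zy$. So $k[w]+x\Lambda$ and $k[w]+\Lambda x$ both equal the free $k[z,w]$-module with basis $1,x,xy,zy$. It follows that $x\Gamma=k[w]x+x\Lambda x=\Gamma x$.

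The ideal $x\Gamma$ has basis $z,x,zxy,zy$. Hence $\Gamma/x\Gamma$ has $k[w]$-basis $1,xy$. The class of $xy$ is idempotent, because $xy(1-xy)=xy\cdot yx=zw$. This gives the second isomorphism.

For the first, send $x\mapsto e_{12}$ and $y\mapsto e_{21}+we_{12}$, where the $e_{ij}$ are matrix units. These matrices satisfy $xy+yx=1$, $x^2=0$ and $y^2=w$. The basis $1,x,y,xy$ goes to the basis $1,\ e_{12},\ e_{21}+we_{12},\ e_{11}$. ∎

### Infinitely many factors

Let $W=\bigotimes_{n\in\mathbb Z}\Lambda$, the directed union of the finite tensor products. It is a domain. Write $x_n,y_n,z_n,w_n$ for the copies of $x,y,z,w$ in the $n$th factor. Let
$$B=\bigotimes_{n\le0}\Lambda\ \otimes\ \bigotimes_{n\ge1}\Gamma\ \subseteq W,\qquad Z=k[z_n,w_n:n\in\mathbb Z].$$
Then $Z$ is a central polynomial subring of $B$. Let $U\subset Z$ be the multiplicative set of polynomials that are not divisible by any $z_n$. Our ring is the domain
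$$R=B[U^{-1}].$$

The ring $B$ is a union of subalgebras that are finitely generated $Z$-modules, so it is integral over $Z$. We use integrality through the following standard fact.

**Lemma 3.** *Let $E$ be a domain that is integral over a central subring $C$. For every nonzero $b\in E$, the set $bE\cap Eb$ contains a nonzero element of $C$. In particular, inverting $C\setminus\{0\}$ in $E$ gives a division ring.*

*Proof.* Take a monic equation for $b$ over $C$ of least degree. Its constant term lies in $bE\cap Eb$. It is nonzero, since otherwise we could cancel $b$. ∎

Put $p_n=z_n$ for $n\le0$ and $p_n=x_n$ for $n\ge1$. By Lemma 2, $p_nR=Rp_n$.

**Lemma 4.** *For every $n$, the ring $R/Rp_n$ is nonzero and semisimple artinian.*

*Proof.* Let $E\subset B$ be obtained by replacing the $n$th tensor factor of $B$ by $k[w_n]$. Let $C\subset Z$ be the polynomial ring in all the variables other than $z_n$. Then $E$ is a domain, and as above it is integral over $C$. By Lemma 2,
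$$B/Bp_n\cong M_2(E)\quad(n\le0),\qquad B/Bp_n\cong E\times E\quad(n\ge1).$$
An element $f\in Z$ acts on this quotient as the scalar $f|_{z_n=0}\in C$.

This substitution maps $U$ into $C\setminus\{0\}$. It maps $U$ onto that set, because $g+z_n\in U$ for every nonzero $g\in C$. So $R/Rp_n$ is $M_2(D)$ or $D\times D$, where $D=E[(C\setminus\{0\})^{-1}]$ is a division ring by Lemma 3. ∎

**Proposition 5.** *The ring $R$ is noetherian and hereditary on both sides.*

*Proof.* We show that every nonzero left ideal $I$ is finitely generated and projective. The argument for right ideals is the same.

By Lemma 3, applied to a nonzero element of $I\cap B$, the ideal $I$ contains a nonzero element of $Z$. Such an element is a monomial in the $z_n$ times an element of $U$. Each $z_n$ is $p_n$ or $p_n^2$, so $I$ contains a product $p=p_{n_1}\cdots p_{n_t}$.

For nonzero $a,b\in R$ there is an exact sequence
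$$0\to R/Ra\xrightarrow{\ \cdot b\ }R/Rab\to R/Rb\to0 .$$
By Lemma 4 and induction on $t$, the module $R/Rp$ has finite length, and each of its composition factors is a direct summand of some $R/Rp_n$. Since $Rp_n\cong R$, these factors have projective dimension at most 1.

The submodule $I/Rp$ has finite length, so $I$ is finitely generated. The quotient $R/I$ is an iterated extension of modules of projective dimension at most 1, so $I$ is projective. ∎

### The shift

Let $\sigma$ be the automorphism of $W$ given by $x_n\mapsto x_{n-1}$ and $y_n\mapsto y_{n-1}$. Then $\sigma(U)=U$, and $\sigma(B)$ is obtained from $B$ by replacing the factor $\Lambda$ in position 0 by $\Gamma$. So $\sigma$ induces an injective $k$-algebra endomorphism of $R$. Put $S=\sigma(R)$.

From now on, $x$ and $y$ denote the elements $x_0$ and $y_0$ of $R$. Lemma 2 gives
$$xy+yx=1,\qquad Rx\subseteq S,\qquad xR\subseteq S,\qquad xS=Sx. \tag{1}$$
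By Lemma 4, $x^2=p_0$ is not a unit, so $x$ has no left or right inverse in the domain $R$. Consequently
$$S\ne R, \tag{2}$$
since otherwise $xR=Rx$ would contain $xy+yx=1$.

## 3. Proof of Theorem 1

Let $A=R\oplus\varepsilon R$ be the $k$-algebra that is free as a right $R$-module on $1,\varepsilon$, with
$$r\varepsilon=\varepsilon\sigma(r),\qquad \varepsilon^2=0 .$$
Put $M=\varepsilon R$, and let $\pi\colon A\to M$ be the projection with kernel $R$. The notation $\operatorname{Hom}_R$ refers to left modules, and $\operatorname{Hom}_{R^{\rm op}}$ to right modules.

**The right injective dimension is infinite.** Left multiplication by $\varepsilon$ on $A$ has kernel and image $M$. So the right module $A/M$ has the free resolution
$$\cdots\xrightarrow{\ \varepsilon\cdot\ }A\xrightarrow{\ \varepsilon\cdot\ }A\to A/M\to0. \tag{3}$$
Applying $\operatorname{Hom}_{A^{\rm op}}(-,A)$ turns each differential into right multiplication by $\varepsilon$. This is the map $r+\varepsilon r'\mapsto\varepsilon\sigma(r)$, with kernel $\varepsilon R$ and image $\varepsilon S$. By (2),
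$$\operatorname{Ext}^i_{A^{\rm op}}(A/M,A)\cong R/S\ne0\qquad\text{for all } i\ge1. \tag{4}$$

**The ring $A$ is noetherian.** By (1), every $r\in R$ satisfies
$$r=(rx)\,y+(ryx)\,1,\qquad\text{with } rx,\ ryx\in S. \tag{5}$$
So the map of left $S$-modules $R\to S^2$, $r\mapsto(rx,ryx)$, is split by $(s,s')\mapsto sy+s'$.

Under the ring isomorphism $\sigma\colon R\to S$, the left $R$-module $M$ corresponds to the left $S$-module $R$. Hence $M$ and $A$ are finitely generated projective left $R$-modules. Thus $A$ is finitely generated on both sides over the noetherian ring $R$, and so it is noetherian on both sides.

**The left injective dimension is 1.** By (5), every left $S$-linear map $f\colon R\to R$ is a right multiplication:
$$f(r)=r\,\bigl(xf(y)+yxf(1)\bigr). \tag{6}$$
Therefore right multiplication gives a bijection $R\to\operatorname{Hom}_R(M,M)$. Consider the map of left $A$-modules
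$$\Phi\colon A\to\operatorname{Hom}_R(A,M),\qquad \Phi(a)(b)=\pi(ba),$$
where $A$ acts on the target by $(af)(b)=f(ba)$. The target decomposes as $M\oplus\operatorname{Hom}_R(M,M)$. For $r\in R$ and $m\in M$, the two components of $\Phi(r+m)$ are $m$ and right multiplication by $r$. So $\Phi$ is an isomorphism.

Since ${}_RA$ is projective, a projective resolution of a left $A$-module $N$ is also a projective resolution over $R$. Adjunction now gives
$$\operatorname{Ext}^i_A(N,A)\cong\operatorname{Ext}^i_R(N,M). \tag{7}$$
This vanishes for $i\ge2$, because $R$ is hereditary. Thus $\operatorname{injdim}({}_AA)\le1$.

Finally, right multiplication by $x$ is injective on $A$. If ${}_AA$ were injective, the map $Ax\to A$, $ax\mapsto a$, would extend to $A$, giving $1\in xA$. Reducing modulo $M$ would give $1\in xR$, which is false. Hence $\operatorname{injdim}({}_AA)=1$. ∎

## 4. The further properties

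This section is not needed for Theorem 1. It shows that our example also has the additional properties obtained in [S].

The *Auslander condition* says that the $i$th term of the minimal injective resolution of ${}_AA$ has flat dimension at most $i$, for every $i$.

A *dualizing bimodule* is a dualizing complex concentrated in degree 0. Explicitly, it is a $k$-central $A$-bimodule $K$ such that, on each side, $K$ is finitely generated of finite injective dimension, $\operatorname{Ext}^{i}(K,K)=0$ for $i>0$, and the action on the other side gives a bijection $A\to\operatorname{Hom}(K,K)$.

A class of objects *generates* a derived category if no proper triangulated subcategory closed under coproducts contains it. *Cogeneration* is defined in the same way with products.

**Theorem 6.** *Over every field $k$, the algebra $A$ has the following properties.*

1. *It is neither left nor right artinian, and it satisfies the Auslander condition.*
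2. *It has a dualizing bimodule $K$ of injective dimension at most 1 on each side. The left module $K$ has infinite flat dimension, and so does some injective left module.*
3. *Injectives generate the derived category of left modules, but not that of right modules. Neither the flat nor the projective modules cogenerate the derived category of left modules.*
4. *There is a bounded below cochain complex of projective right modules that is acyclic but not contractible. There is also a bounded above cochain complex of injective left modules that is acyclic but not contractible.*

### Proof of part 1

The factor ring $A/M=R$ is a domain and not a division ring, so $A$ is not artinian on either side.

Let $Q=R[(Z\setminus\{0\})^{-1}]$. Since $z_ny_n\in B$ for all $n$, this equals $W[(Z\setminus\{0\})^{-1}]$, so $\sigma$ extends to an automorphism of $Q$.

The left $R$-module $Q$ is injective by Baer's criterion. Indeed, let $f\colon I\to Q$ be a map from a nonzero left ideal, and choose $0\ne c\in I\cap Z$. Then $cf(r)=f(rc)=rf(c)$, so $f$ is right multiplication by $f(c)c^{-1}$.

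Form the ring $\widehat A=Q\oplus\varepsilon Q\supset A$. Formula (6) also holds for $S$-linear maps $R\to Q$. So $\Phi$ extends to an isomorphism of left $A$-modules $\widehat A\cong\operatorname{Hom}_R(A,\varepsilon Q)$. As $\varepsilon Q=Q\varepsilon$ is an injective left $R$-module, $\widehat A$ is an injective left $A$-module. It is also flat, being the directed union of the free modules $Ac^{-1}$ for $0\ne c\in Z$.

The injective hull $I^0$ of ${}_AA$ is a summand of $\widehat A$, so it is flat. By Theorem 1, the only other nonzero term of the minimal injective resolution is $I^0/A$, which has flat dimension at most 1. ∎

### Proof of part 2

We realize the twisted bimodule construction of [S] on a left ideal of $A$. Put
$$\omega=R\varepsilon=\varepsilon S,\qquad K=Rx\oplus R\varepsilon\subset A .$$

*The left action.* If $c\in R$ and $Rc\subseteq S$, then (1) gives
$$c=x(yc)+yxc\in xS+yxS\subseteq Rx.$$
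Hence $\{c\in R:Rc\subseteq S\}=Rx$. By the description of $\Phi$, the image of $\Phi(u)$ lies in $\omega$ exactly when $u\in K$. So $K$ is a left ideal, and $\Phi$ restricts to an isomorphism
$$\lambda\colon K\to\operatorname{Hom}_R(A,\omega),\qquad\lambda(u)(b)=\pi(bu).$$

*The right action.* By Lemma 2, the rule $x\gamma(g)=gx$ defines a $k[z,w]$-algebra automorphism $\gamma$ of the domain $\Gamma$. Applying $\gamma$ in all positions $n\ge1$ gives a $Z$-algebra automorphism $\tau$ of $R$. The element $\sigma\tau(r)$ is obtained from $\tau\sigma(r)$ by applying $\gamma$ in position 0 as well. Therefore
$$x\,\sigma\tau(r)=\tau\sigma(r)\,x .$$
For $u=ax+a'\varepsilon\in K$, with $a,a'\in R$, and for $r\in R$, define
$$u*r=u\,\sigma\tau(r)=a\,\tau\sigma(r)\,x+a'\tau(r)\,\varepsilon,\qquad u*\varepsilon=a\varepsilon .$$
The first operation is left $A$-linear because it is a right multiplication in $A$. The second is left $R$-linear and satisfies $(\varepsilon u)*\varepsilon=0=\varepsilon(u*\varepsilon)$, so it too is left $A$-linear. Moreover,
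$$(u*r)*\varepsilon=a\,\tau\sigma(r)\,\varepsilon=(u*\varepsilon)*\sigma(r),\qquad (u*\varepsilon)*\varepsilon=0 .$$
Thus $*$ makes $K$ a $k$-central $A$-bimodule.

With this action, $\pi\colon K\to\omega$ is a map of $R$-bimodules, so $\lambda$ is also right $R$-linear. Since $\varepsilon*r=\tau(r)\varepsilon$, the bimodule $\omega$ is $R$ twisted by the automorphism $\tau$. The map
$$\rho\colon K\to\operatorname{Hom}_{R^{\rm op}}(A,\omega),\qquad\rho(u)(b)=\pi(u*b),$$
is an isomorphism of $(R,A)$-bimodules, because $\rho(ax+a'\varepsilon)$ sends the basis $1,\varepsilon$ to $a'\varepsilon,a\varepsilon$.

*The dualizing conditions.* Recall that $A$ is finitely generated projective over $R$ on both sides. By $\lambda$ and $\rho$, the same holds for $K$. As in (7), $\lambda$ gives
$$\operatorname{Ext}^i_A(N,K)\cong\operatorname{Ext}^i_R(N,\omega).$$
So $\operatorname{injdim}({}_AK)\le1$ and $\operatorname{Ext}^i_A(K,K)=0$ for $i>0$.

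For $N=K$ and $i=0$, this isomorphism sends the endomorphism $u\mapsto u*b$ to $u\mapsto\rho(u)(b)$. It therefore identifies $A\to\operatorname{Hom}_A(K,K)$ with the evaluation map
$$A\to\operatorname{Hom}_R(\operatorname{Hom}_{R^{\rm op}}(A,\omega),\omega).$$
Evaluation is bijective for the module $R$, because $\tau$ is bijective. Hence it is bijective for every finitely generated projective module, including $A$. Exchanging $\lambda$ and $\rho$ proves the conditions on the other side.

*Flat dimensions.* For all $i\ge1$, (3) and (4) give
$$\operatorname{Tor}^A_i(A/M,K)\cong\varepsilon S/\varepsilon Rx\ne0,\qquad
\operatorname{Tor}^A_i(A/M,\operatorname{Hom}_k(A,k))\cong\operatorname{Hom}_k(R/S,k)\ne0 .$$
So $K$ and the injective left module $\operatorname{Hom}_k(A,k)$ have infinite flat dimension. ∎

### Proof of parts 3 and 4

The module ${}_AA$ generates the derived category of left modules and has a finite injective resolution. So injectives generate on the left. The remaining claims all follow from one explicit module $L\ne0$ with
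$$\operatorname{Ext}^i_A(L,A)=0\qquad\text{for all } i\ge0. \tag{8}$$

By (1), $J=xR$ is a proper left ideal of $S$. Every $j\in J$ satisfies $j=j(xy)+(jy)x$, where $j,jy\in S$ and $xy,x\in J$. So every left $S$-linear map $f\colon J\to R$ is right multiplication by $f(xy)+yf(x)$. Since $R$ is a domain, the restriction map $\operatorname{Hom}_S(S,R)\to\operatorname{Hom}_S(J,R)$ is therefore bijective. As $S$ is hereditary, $\operatorname{Ext}^i_S(S/J,R)=0$ for all $i$. By (7), the cyclic module $L=R/\sigma^{-1}(J)$, with $\varepsilon$ acting as zero, satisfies (8).

Let $P\to L$ be a resolution by finitely generated free $A$-modules, and put $P^*=\operatorname{Hom}_A(P,A)$. By (8), $P^*$ is acyclic.

If $I$ is an injective right module, then $I\otimes_AP\cong\operatorname{Hom}_{A^{\rm op}}(P^*,I)$ is acyclic. The complexes $X$ with $X\otimes_A^{\mathbf L}L=0$ form a triangulated subcategory closed under coproducts. It contains the injectives but not $A$, so injectives do not generate on the right.

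If $F$ is a flat left module, then $\operatorname{Hom}_A(P,F)\cong P^*\otimes_AF$ is acyclic. The complexes $X$ with $\mathbf R\!\operatorname{Hom}_A(L,X)=0$ form a triangulated subcategory closed under products. It contains the flat modules but not $L$. This completes part 3.

For part 4, take the acyclic complexes $P^*$ and $\operatorname{Hom}_k(P^*,k)$. The first is not contractible, since $H^0(P^*\otimes_AL)\cong\operatorname{Hom}_A(L,L)\ne0$. Neither is the second, since applying $\operatorname{Hom}_A(L,-)$ to it gives the $k$-dual of $P^*\otimes_AL$. ∎
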